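\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\ubk}{\underline{\Bbbk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hR}{R^\wedge}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hDel}{\widehat{\Delta}}
\newcommand{\hnab}{\widehat{\nabla}}
\newcommand{\hTil}{\widehat{\mathscr{T}}}
\newcommand{\hL}{\widehat{\mathscr{L}}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\hP}{\widehat{\mathscr{P}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
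\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A Schubert calculus approach to the Endomorphismensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bezrukavnikov and Riche which describes the endomorphisms of the big free-monodromic tilting sheaf on $G/U$, for a complex adjoint group $G$ and an arbitrary field of coefficients. The endomorphism algebra has a basis in which monodromy is triangular, and an induction on length shows that Schubert classes give another such basis. The inductive step is a computation on a projective line. The proof uses no convolution, no localization along walls and no description of the algebra by congruences, and it does not rely on the Pittie--Steinberg theorem.
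\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Endomorphismensatz}

Soergel proved in~\cite{soergel} that the endomorphism algebra of the antidominant projective object in the principal block of category $\mathscr{O}$ is the coinvariant algebra of the Weyl group; another proof is due to Bernstein~\cite{bernstein}. Bezrukavnikov and Riche~\cite{br} found a topological form of this result which holds over any field $\bk$.

Let $G$ be a complex semisimple group of adjoint type, with Borel subgroup $B=TU$ and Weyl group $W$, and let $\hR$ be the completion of $R=\bk[X_*(T)]$ at the augmentation ideal. The indecomposable tilting perverse sheaf $\mathscr{T}_{w_0}$ on $G/B$ with full support has a ``free-monodromic'' lift $\hTil_{w_0}$ on $G/U$. The main result of~\cite{br}, Theorem~9.1 there, says that the monodromies for the two actions of $T$ induce an isomorphism
\begin{equation}
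\label{eqn:intro}
\hR \otimes_{(\hR)^W} \hR \simto \End(\hTil_{w_0}).
\end{equation}
The purpose of this paper is to give a simpler proof of this statement, in the same generality (Theorem~\ref{thm:main}).

\subsection{Earlier proofs}

In~\cite{br}, both sides of~\eqref{eqn:intro} are embedded in $\prod_{w \in W} \hR$. The image of the left-hand side is described by congruences indexed by all the coroots, using the Pittie--Steinberg theorem and results of Kostant--Kumar~\cite{kk}. On the right-hand side, one congruence for each simple coroot is checked in rank one. The others are obtained from an action of $W \times W$, which requires a convolution product on the completed category and the invariance of $\hTil_{w_0}$ under convolution with standard objects.

Gouttard~\cite{gouttard} extended the theorem to other monodromies, and Taylor~\cite{taylor} proved an uncompleted version which implies these results (see also~\cite{ee} for Soergel theory in the Kac--Moody case). Taylor's proof follows the strategy of~\cite{soergel}. Both sides being free modules, Hartogs' lemma allows him to remove from the dual torus all the walls but one; the localized tilting sheaf is then split into convolutions of standard objects with a rank-one tilting object. Both~\cite{br} and~\cite{taylor} thus treat every reflection of $W$, and use convolution to reduce to the simple ones.

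\subsection{Triangular matrices and Schubert elements}

Our argument involves only pairs $w<ws$ with $s$ a simple reflection. The Bruhat stratification provides a basis $(m_w)_{w \in W}$ of $\End(\hTil_{w_0})$, with $m_{w_0}=\id$, in which $\hR \otimes_\bk \hR$ acts by triangular matrices. We need one fact about the entries off the diagonal: for $w<ws$, a certain explicit element $x_{w,s}$ has an invertible entry in position $(w,ws)$. This can be seen on a single fiber of the $\PP^1$-bundle $G/B \to G/P_s$.

On the algebraic side, we write down an element $\delta \in R \otimes_\bk R$ as a determinant, and apply divided differences to it. This produces ``Schubert elements'' $f_w$, and $f_{w_0}$ acts invertibly. The endomorphism defined by $f_w$ is a combination of the $m_y$ with $y \leq w$, and surjectivity in~\eqref{eqn:intro} follows if its coefficient on $m_w$ is invertible. Now if $f_{ws}$ is the divided difference of $f_w$, then $f_w$ equals $x_{w,s} f_{ws}$ up to terms which do not affect this coefficient. Hence invertibility passes from $ws$ to $w$. Injectivity follows from a one-line identity satisfied by $\delta$.

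\subsection{Some remarks}

We take for granted the construction of Yun's completed category and of its standard, costandard and tilting objects, without which~\eqref{eqn:intro} has no meaning. What we use of it is listed in Section~\ref{sec:reminder}. No result from Part~2 of~\cite{br}, where~\eqref{eqn:intro} is proved, or from~\cite{taylor}, is used. As in~\cite[Theorem~9.1]{br}, sheaves are taken in the classical topology.

The new point is the combination of Proposition~\ref{prop:basis}\eqref{it:unit} with the induction of~\S\ref{ss:proof}. The other ingredients have precedents. Lemma~\ref{lem:P} is well known, and our proof adapts arguments of~\cite[\S 2]{bbm}. Lemma~\ref{lem:line} is essentially the rank-one statement of~\cite[\S 6.5]{br}, proved there by equivariant cohomology; we use vanishing cycles, as Taylor does in his rank-one computations. The basis $(m_w)$ is of the kind studied in~\cite{ast}, and Corollary~\ref{cor:support} is the usual generic semisimplicity argument, going back to~\cite{soergel}. Producing Schubert classes by divided differences is the method of~\cite{bgg,demazure,kk}, also used in~\cite[\S 8]{br}. The determinant $\delta$ and its relation with the trace come from the duality theory of complete intersections of Tate~\cite[Appendix]{mr} and Scheja--Storch~\cite{ss}, and the Jacobian computation in Lemma~\ref{lem:delta} is due to Steinberg~\cite{steinberg}.

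\subsection{Contents}

Section~\ref{sec:reminder} recalls the setting. Section~\ref{sec:tilting} contains the topological part of the argument and Section~\ref{sec:algebra} the algebraic part; they can be read in either order. They are combined in Section~\ref{sec:main}.

\section{Reminder on the completed category}
\label{sec:reminder}

\subsection{Notation}
\label{ss:notation}

We fix a field $\bk$, a complex semisimple group $G$ of adjoint type, a Borel subgroup $B$ with unipotent radical $U$, and a maximal torus $T \subset B$. Let $W$ be the Weyl group, with simple reflections $S$, length function $\ell$, Bruhat order $\leq$, unit $e$ and longest element $w_0$. Let $\alpha_s$ and $\alpha_s^\vee$ ($s \in S$) be the simple roots and coroots, and $\Phi_+^\vee$ the set of positive coroots. Since $G$ is adjoint, the fundamental coweights $\varpi_s$ form a basis of $X_*(T)$. We put $\rho=\sum_s \varpi_s$.

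The algebra $R=\bk[X_*(T)]$ has basis $(e^\lambda)$ and augmentation $\varepsilon : e^\lambda \mapsto 1$. Its completion $\hR$ at $\ker(\varepsilon)$ is a power series ring containing $R$, whose maximal ideal we denote by $\fm$. We set
\[
A := \hR \otimes_\bk \hR,
\]
and regard $A$-modules as $\hR$-modules through the \emph{first} factor. For $w \in W$ we have a ring morphism
\[
A \to \hR, \quad f \mapsto f(w), \qquad \text{where } (a \otimes b)(w) = a \cdot w(b).
\]
When $s \in S$ and $w<ws$ we set $x_{w,s} := 1 \otimes e^{\varpi_s} - e^{ws(\varpi_s)} \otimes 1$, so that
\begin{equation}
\label{eqn:x}
x_{w,s}(ws)=0, \qquad x_{w,s}(w) = e^{w(\varpi_s)} - e^{ws(\varpi_s)} = e^{w(\varpi_s)} \bigl(1-e^{-w(\alpha_s^\vee)}\bigr) \in \fm.
\end{equation}

Let $\pi : X=G/U \to Y=G/B$ be the projection. The strata are $Y_w=BwB/B$ and $X_w=\pi^{-1}(Y_w)$. A subset of $W$ is called closed, open or locally closed if the corresponding union of strata is. If $w<ws$, then $\{w,ws\}$ is open in $\{y \mid y \leq ws\}$, because $\ell(ws)=\ell(w)+1$; hence
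\[
Z_{w,s} := \{y \mid y \leq ws\} \smallsetminus \{w,ws\}
\]
is closed.

We denote by $\Db_U(Y,\bk)$ the derived category of sheaves on $Y$ constructible along the strata, and by $\Delta_w$, $\nabla_w$, $\IC_w$ the $!$-, $*$- and intermediate extensions of $\ubk_{Y_w}[\ell(w)]$. An object is \emph{tilting} if it is a successive extension of objects $\Delta_w$, and also of objects $\nabla_w$; equivalently, if its $*$- and $!$-restrictions to all strata are perverse. There is a unique indecomposable tilting object $\mathscr{T}_{w_0}$ with support $Y$; see~\cite[\S\S 1.3--1.4]{bbm}.

\subsection{Monodromy}

We recall Verdier's construction~\cite[\S 9]{verdier}. Let a torus act on a variety $V$, and let $\sF$ belong to the triangulated subcategory of $\Db_c(V,\bk)$ generated by the equivariant complexes. For a cocharacter $\lambda$, let $\theta_\lambda, \mathrm{pr} : \C \times V \to V$ be the map $(z,v) \mapsto \lambda(\exp z) \cdot v$ and the projection. As $\mathrm{pr}^*$ is fully faithful, there is a unique isomorphism
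\begin{equation}
\label{eqn:iota}
\theta_\lambda^* \sF \simto \mathrm{pr}^* \sF
\end{equation}
which is the identity at $z=0$. Its value at $z=2\pi\mathbf{i}$ is the \emph{monodromy} $\varphi^\lambda_{\sF}$. By uniqueness, monodromy commutes with all morphisms, is compatible with $*$-pullback and $!$-pushforward along equivariant maps, and is trivial on equivariant complexes. In particular it is unipotent, so that for the torus $T$ the assignment $e^\lambda \mapsto \varphi_\sF^\lambda$ extends to an action of $\hR$.

\subsection{Free-monodromic objects}
\label{ss:completed}

The following constructions are due to Yun~\cite[Appendix~A]{by}; they are written out for arbitrary $\bk$ in~\cite[Part~1]{br}. Set $\pi_\dag=\pi_![\dim T]$. The completed category $\hD$ consists of the uniformly bounded pro-objects, in the triangulated category generated by $\pi^* \Db_U(Y,\bk)$, whose image under $\pi_\dag$ is isomorphic to a constant pro-object. It is triangulated, and $\pi_\dag : \hD \to \Db_U(Y,\bk)$ is a triangulated functor. The functors attached to locally closed unions of strata extend termwise to pro-objects, with their usual adjunctions, triangles and base change isomorphisms.

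Monodromy also extends termwise. It makes $\hD$ an $A$-linear category, the first and second factors of $A$ corresponding to the left and right actions of $T$ on $X$. The map $\pi$ is equivariant for both actions, the right action on $Y$ being trivial. So for any morphism $m$ in $\hD$ we have
\begin{equation}
\label{eqn:pi-monodromy}
\pi_\dag \bigl( (a \otimes b) \cdot m \bigr) = \varepsilon(b) \, a \cdot \pi_\dag(m),
\end{equation}
where $a$ acts by the monodromy for the left action on $Y$.

Let $\hL$ be the pro-local system on $T$ defined by the representations $\hR/\fm^n$ of $\pi_1(T)=X_*(T)$. Choose lifts $\dot w \in N_G(T)$, and define $p_w : X_w \to T$ by $p_w(u \dot w t U)=t$ for $u \in U$. The objects $\hDel_w$ and $\hnab_w$ are the $!$- and $*$-extensions of $p_w^* \hL [\dim X_w]$. They have the following properties.
\begin{enumerate}
\item[(a)] $\Hom(\hDel_w,\hnab_y[i])=0$ unless $y=w$ and $i=0$. In that case it is free of rank one over either factor of $A$, and generated by the canonical morphism.
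\item[(b)] An element $f \in A$ acts on $\hDel_w$ in the same way as $f(w) \otimes 1$.
\item[(c)] The functor $\pi_\dag$ sends the canonical morphism $\hDel_w \to \hnab_w$ to the canonical morphism $\Delta_w \to \nabla_w$.
\end{enumerate}
Here (a) reduces by adjunction to the fact that $\varinjlim_m \Ext^i_R(\hR/\fm^m,\hR/\fm^n)$ is $\hR/\fm^n$ for $i=0$ and vanishes otherwise, (b) expresses the identity $p_w(txt')=w^{-1}(t)p_w(x)t'$, and (c) comes from the fact that the compactly supported cohomology of $\hL$ is $\bk$, placed in top degree.

An object of $\hD$ is \emph{tilting} if it is a successive extension of objects $\hDel_w$, and also of objects $\hnab_w$. By definition, $\hTil_{w_0}$ is the tilting object with $\pi_\dag \hTil_{w_0} \cong \mathscr{T}_{w_0}$.

\section{Study of the big tilting object}
\label{sec:tilting}

We abbreviate $\sP=\mathscr{T}_{w_0}$ and $\hP=\hTil_{w_0}$. For $Z \subset W$ locally closed we set $\sP_Z=h_!h^*\sP$ and $\hP_Z=h_!h^*\hP$, where $h$ is the embedding of the corresponding union of strata in $Y$ or $X$. By base change, $\pi_\dag \hP_Z = \sP_Z$.

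\subsection{Stalks and costalks}

For $s \in S$, let $q_s : Y \to G/P_s$ be the $\PP^1$-bundle attached to the minimal parabolic subgroup $P_s$. If $w<ws$, then $q_s$ maps $Y_w$ isomorphically onto its image, and $Y_w \sqcup Y_{ws} = q_s^{-1}(q_s(Y_w))$.

\begin{lem}
\label{lem:P}
We have $(q_s)_* \sP=0$ for all $s \in S$. For any $w \in W$, the $*$- and $!$-restrictions of $\sP$ to $Y_w$ are isomorphic to $\ubk_{Y_w}[\ell(w)]$.
\end{lem}

\begin{proof}
Since the strata are affine spaces, the category of perverse sheaves in $\Db_U(Y,\bk)$ has enough projectives, and its bounded derived category is $\Db_U(Y,\bk)$; see~\cite[\S\S 3.2--3.3]{bgs}, where the choice of coefficient field plays no role. Let $\sQ$ be the projective cover of $\IC_e$. We prove that $\sQ$ has the stated properties. It is then tilting, indecomposable and of full support, hence isomorphic to $\sP$.

Let $\sG=(q_s)_*\sQ$. The composition factors of the perverse cohomology objects of $q_s^! \sG$ are shifted pullbacks from $G/P_s$, so none of them is $\IC_e$. Therefore $\Hom(\sG,\sG)=\Hom(\sQ,q_s^!\sG)=0$, and $\sG=0$. By adjunction, there are no nonzero morphisms, in either direction, between $\sQ$ and a complex pulled back from $G/P_s$.

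Let $w<ws$, and let $h$ be the embedding of $Y_w \sqcup Y_{ws}$. Since $Y_w$ is a smooth divisor in this smooth variety, we have distinguished triangles
\[
\Delta_w \to \Delta_{ws} \to h_! \ubk[\ell(ws)] \xrightarrow{[1]}, \qquad
h_* \ubk[\ell(ws)] \to \nabla_{ws} \to \nabla_w \xrightarrow{[1]},
\]
in which $h_!\ubk$ and $h_*\ubk$ are pulled back from $G/P_s$. Hence the graded vector spaces $\Hom^\bullet(\sQ,\nabla_w)$ and $\Hom^\bullet(\Delta_w,\sQ)$ do not depend on $w$. The first one is $\bk$ for $w=e$, which gives the claim about $*$-restrictions. As $Y_{w_0}$ is open, the second one is then $\bk$ for $w=w_0$, which gives the claim about $!$-restrictions.
\end{proof}

\subsection{Monodromy on a projective line}

\begin{lem}
\label{lem:line}
Let $\sF$ be a constructible complex on $\PP^1$ whose restriction to $\PP^1 \smallsetminus \{0\}$ is $\ubk[1]$, and such that $\mathsf{H}^\bullet(\PP^1,\sF)=0$. Then the monodromy of $\sF$ for the standard action of $\C^\times$ is not the identity.
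\end{lem}

\begin{proof}
Let $i$ be the embedding of $\{0\}$. The vanishing of cohomology gives
\[
i^*\sF \cong R\Gamma_c(\PP^1 \smallsetminus \{0\},\sF)[1] \cong \bk, \qquad
i^!\sF \cong R\Gamma(\PP^1 \smallsetminus \{0\},\sF)[-1] \cong \bk.
\]
In particular $\sF$ is perverse. Let $\Psi=\bk$ and $\Phi$ be its spaces of nearby and vanishing cycles at $0$. Recall (see~\cite[\S 8.6]{ks}) that $i^*\sF$ is the complex $\mathrm{can} : \Psi \to \Phi$ in degrees $-1,0$, that $i^!\sF$ is the complex $\mathrm{var} : \Phi \to \Psi$ in degrees $0,1$, and that the monodromy of $\Phi$ is $\id \pm \mathrm{can} \circ \mathrm{var}$. Here $\mathrm{can}$ is therefore injective and $\mathrm{var}$ surjective, so the monodromy of $\Phi$ is nontrivial.

It remains to compare the two notions of monodromy. That of $\Phi$ is the monodromy of the local system on $\C^\times$ formed by the relative cohomology groups $\Phi_t=\mathsf{H}^0(\C,\{t\};\sF)$. The isomorphism~\eqref{eqn:iota} identifies $\Phi_{\exp z}$ with $\Phi_1$, continuously in $z$ and by the identity at $z=0$; so this identification is parallel transport. At $z=2\pi\mathbf{i}$ it is induced by the monodromy of $\sF$, which thus cannot be the identity.
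\end{proof}

\begin{cor}
\label{cor:line}
Let $w<ws$ and $\lambda=ws(\varpi_s)$. Let $\mu : \sP_{\{w,ws\}} \to \sP$ be a morphism whose composition with $\sP_{\{ws\}} \to \sP_{\{w,ws\}}$ is nonzero. Then $(1-e^\lambda) \cdot \mu \neq 0$.
\end{cor}

\begin{proof}
Let $h$ be the embedding of $Y_w \sqcup Y_{ws}$, and let $\mu' : h^*\sP \to h^!\sP$ be adjoint to $\mu$. Over $Y_{ws}$ the morphism $\mu'$ is nonzero, hence invertible by Lemma~\ref{lem:P}. So its cone is supported on $Y_w$, where $q_s$ is an embedding. By Lemma~\ref{lem:P} and base change, this cone has zero direct image on $q_s(Y_w)$. Therefore it vanishes, and $\mu'$ is an isomorphism.

As $(1-e^\lambda) \cdot \mu$ is adjoint to $\mu' \circ (\id - \varphi^\lambda_{h^*\sP})$, we have to show that $\varphi^\lambda_{h^*\sP} \neq \id$. The fiber $C$ of $q_s$ through $\dot w B$ is a $T$-stable projective line, which lies in $Y_{ws}$ except for the point $\dot w B$. The torus acts on it through one of the roots $\pm w(\alpha_s)$, and $\langle \lambda, w(\alpha_s) \rangle=-1$. Thus $\lambda$ or $-\lambda$ defines the standard action of $\C^\times$ on $C$, with origin $\dot w B$. By Lemma~\ref{lem:P} we can apply Lemma~\ref{lem:line} to $\sP|_C[-\ell(w)]$, and this concludes the proof.
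\end{proof}

\subsection{A triangular basis}

Consider the $A$-module $E:=\End(\hP)$, and the monodromy morphism
\[
\varphi : A \to E, \qquad \varphi(f)=f \cdot \id.
\]

\begin{prop}
\label{prop:basis}
The $\hR$-module $E$ has a basis $(m_w)_{w \in W}$, with $m_{w_0}=\id$, such that:
\begin{enumerate}
\item
\label{it:triangular}
for $f \in A$ and $w \in W$ we have $f \cdot m_w \in f(w) m_w + \sum_{y<w} \hR m_y$;
\item
\label{it:unit}
if $s \in S$ and $w<ws$, the coefficient of $m_w$ in $x_{w,s} \cdot m_{ws}$ is invertible.
\end{enumerate}
\end{prop}

\begin{proof}
For $Z \subset W$ locally closed, set $M_Z=\Hom(\hP_Z,\hP)$. We begin with the case of one stratum, using properties (a)--(c) of~\S\ref{ss:completed}. By (c) and Lemma~\ref{lem:P}, each $\hDel_w$ and each $\hnab_w$ occurs exactly once in the corresponding filtration of $\hP$. The first filtration shows that $\hP_{\{w\}} \cong \hDel_w$. By (a), the second one induces isomorphisms
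\[
\Hom(\hP_{\{w\}},\hP[i]) \cong \Hom(\hDel_w,\hnab_w[i]),
\]
and its image under $\pi_\dag$ induces the analogous isomorphisms on $Y$. So these groups vanish for $i \neq 0$; the module $M_{\{w\}}$ is free of rank one; an element $f \in A$ acts on it by $f(w)$; and $\pi_\dag$ sends any generator of it to a basis of $\Hom(\sP_{\{w\}},\sP)$.

If $Z'$ is closed in $Z$ we have a triangle $\hP_{Z \smallsetminus Z'} \to \hP_Z \to \hP_{Z'} \xrightarrow{[1]}$. By induction on $\# Z$ we get $\Hom(\hP_Z,\hP[i])=0$ for $i \neq 0$, and hence exact sequences
\begin{equation}
\label{eqn:exact}
0 \to M_{Z'} \to M_Z \to M_{Z \smallsetminus Z'} \to 0.
\end{equation}
In particular $M_Z$ is a submodule of $M_W=E$ when $Z$ is closed. Choose $m_w \in M_{\{y \mid y \leq w\}}$ lifting a generator of $M_{\{w\}}$; since $X_{w_0}$ is open we can take $m_{w_0}=\id$. Removing maximal elements one at a time and using~\eqref{eqn:exact}, we see that $(m_w)_{w \in Z}$ is a basis of $M_Z$ for every closed $Z$, and that~\eqref{it:triangular} holds.

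To prove~\eqref{it:unit}, let $v$ be the coefficient in question. Let $\overline{m}_w$, $\overline{m}_{ws}$ be the images of $m_w$, $m_{ws}$ in $M_{\{w,ws\}} = M_{\{y \mid y \leq ws\}}/M_{Z_{w,s}}$. By~\eqref{it:triangular} and~\eqref{eqn:x} we have
\[
x_{w,s} \cdot \overline{m}_{ws} = v \, \overline{m}_w = \bigl(1 \otimes w^{-1}(v)\bigr) \cdot \overline{m}_w.
\]
Applying $\pi_\dag$ and using~\eqref{eqn:pi-monodromy}, we find that
\[
\bigl(1-e^{ws(\varpi_s)}\bigr) \cdot \pi_\dag(\overline{m}_{ws}) = \varepsilon(v) \, \pi_\dag(\overline{m}_w).
\]
Since $\overline{m}_{ws}$ lifts a generator of $M_{\{ws\}}$, Corollary~\ref{cor:line} applies to $\mu=\pi_\dag(\overline{m}_{ws})$. Hence the left-hand side is nonzero, and $\varepsilon(v) \neq 0$.
\end{proof}

For $Z \subset W$ closed we denote by $E_Z$ the span of $(m_y)_{y \in Z}$, which is an $A$-submodule of $E$.

\begin{cor}
\label{cor:support}
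Let $Z \subset W$ be closed, and let $f \in A$ satisfy $f(y)=0$ for all $y \notin Z$. Then $\varphi(f) \in E_Z$. Moreover,
\[
\ker(\varphi)=\{f \in A \mid f(y)=0 \text{ for all } y \in W\}.
\]
\end{cor}

\begin{proof}
On the free module $E/E_Z$, the element $1 \otimes e^\rho$ acts by a triangular matrix with pairwise distinct diagonal entries $e^{y(\rho)}$. The matrix of $f$ commutes with it, hence is diagonalizable over the fraction field of $\hR$. Being strictly triangular, it is zero. This proves the first claim. The case $Z=\varnothing$ gives one inclusion in the second claim, and the other one follows from Proposition~\ref{prop:basis}\eqref{it:triangular}.
\end{proof}

\section{Variations on Schubert calculus}
\label{sec:algebra}

\subsection{The class of the diagonal}

We will use the following classical facts about $\Z[X_*(T)]$, see~\cite[Chap.~VI, \S 3, no.~3]{bourbaki}. The sums $\sum_w \sgn(w) e^{w(\mu)}$ with $\mu$ strictly dominant form a basis of the anti-invariant elements, and all of them are divisible by
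\[
\sfd := \sum_{w \in W} \sgn(w) e^{w(\rho)} = e^\rho \prod_{\beta \in \Phi_+^\vee} (1-e^{-\beta}).
\]

\begin{lem}
\label{lem:delta}
There exists $\delta \in R \otimes_\bk R$ such that $\delta(e)=\sfd$ and $\delta(w)=0$ for $w \neq e$.
\end{lem}

\begin{proof}
It is enough to construct $\delta$ with coefficients in $\Z$. For $s \in S$, let $\chi_s$ be the sum of the $e^\mu$ for $\mu$ in the $W$-orbit of $\varpi_s$. The kernel of the multiplication map $f \mapsto f(e)$ is generated by the elements $e^{-\varpi_t} \otimes e^{\varpi_t}-1$ with $t \in S$, so that we can write
\begin{equation}
\label{eqn:bezout}
1 \otimes \chi_s - \chi_s \otimes 1 = \sum_{t \in S} a_{s,t} \cdot (e^{-\varpi_t} \otimes e^{\varpi_t}-1).
\end{equation}
We set $\delta=\det(a_{s,t})$. Evaluating~\eqref{eqn:bezout} at $w$ shows that the matrix $(a_{s,t}(w))$ kills the vector $(e^{w(\varpi_t)-\varpi_t}-1)_{t \in S}$. If $w \neq e$ this vector is nonzero, so $\delta(w)=0$.

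Let $D_t$ be the derivation $e^\lambda \mapsto \langle \lambda,\alpha_t \rangle e^\lambda$. Applying $\id \otimes D_t$ to~\eqref{eqn:bezout} and evaluating at $e$, we obtain $a_{s,t}(e)=D_t(\chi_s)$. In other words,
\[
\bigwedge_{s \in S} d\chi_s = \delta(e) \cdot \bigwedge_{t \in S} d\log(e^{\varpi_t}).
\]
The form on the left is invariant, and $W$ acts by the sign on the logarithmic form; hence $\delta(e)$ is anti-invariant. Modulo monomials $e^\mu$ with $\mu<\varpi_s$ in the dominance order, $D_t(\chi_s)$ is $e^{\varpi_s}$ if $t=s$, and $0$ otherwise. So the anti-invariant element $\delta(e)-\sfd$ involves only monomials $e^\mu$ with $\mu<\rho$. No such $\mu$ is strictly dominant, and therefore $\delta(e)=\sfd$.
\end{proof}

\begin{cor}
\label{cor:kernel}
An element $f \in A$ has zero image in $\hR \otimes_{(\hR)^W} \hR$ if and only if $f(w)=0$ for all $w \in W$.
\end{cor}

\begin{proof}
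The ``only if'' part is clear. For $b \in \hR$, set
\[
\tr(b) := \sfd^{-1} \sum_{w \in W} \sgn(w) w(b).
\]
This is a $W$-invariant element of the fraction field of $\hR$. It lies in $R$ if $b \in R$, by the divisibility recalled above. It lies in $\hR$ in general, since $R$ is dense in $\hR$ and the ideal $\sfd \hR$ is closed. Writing $\delta=\sum_i u_i \otimes v_i$ with $u_i,v_i \in R$, we have
\begin{equation}
\label{eqn:trace}
\sum_i u_i \tr(v_i b) = \sfd^{-1} \sum_{w \in W} \sgn(w) \delta(w) w(b) = b.
\end{equation}
Hence $f=\sum_j a_j \otimes b_j$ has the same image in $\hR \otimes_{(\hR)^W} \hR$ as $\sum_i c_i \otimes u_i$, where
\[
c_i = \sum_j a_j \tr(v_i b_j) = \sfd^{-1} \sum_{w \in W} \sgn(w) w(v_i) f(w).
\]
If all the $f(w)$ vanish, then so do all the $c_i$.
\end{proof}

\subsection{Schubert elements}

For $w \in W$, let $\sfd_w$ be the product of the elements $1-e^{-\beta}$ for $\beta \in \Phi_+^\vee \cap w(\Phi_+^\vee)$. Then $\sfd_e=e^{-\rho}\sfd$ and $\sfd_{w_0}=1$. Since $s$ permutes $\Phi_+^\vee \smallsetminus \{\alpha_s^\vee\}$, we also have
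\begin{equation}
\label{eqn:dw}
\sfd_w = \bigl(1-e^{-w(\alpha_s^\vee)}\bigr) \, \sfd_{ws} \qquad \text{if $w<ws$.}
\end{equation}

\begin{defn}
An element $f \in R \otimes_\bk R$ is a \emph{Schubert element for $w$} if $f(w) \in R^\times \cdot \sfd_w$, and $f(y)=0$ unless $y \leq w$.
\end{defn}

\begin{lem}
\label{lem:schubert}
Let $f$ be a Schubert element for $w$, and let $s \in S$ satisfy $w<ws$. Then there is a Schubert element $g$ for $ws$ such that
\[
(f-x_{w,s} \, g)(y)=0 \qquad \text{for all $y \notin Z_{w,s}$.}
\]
In particular, every element of $W$ admits a Schubert element.
\end{lem}

\begin{proof}
For $b \in R$, the difference $b-s(b)$ is divisible by $e^{\varpi_s}-e^{s(\varpi_s)}=e^{\varpi_s}(1-e^{-\alpha_s^\vee})$; let $\partial_s(b)$ be the quotient. We set $g=(\id \otimes \partial_s)(f)$, so that
\[
g(y) = \frac{f(y)-f(ys)}{e^{y(\varpi_s)}-e^{ys(\varpi_s)}}.
\]
If $g(y) \neq 0$ then $y \leq w$ or $ys \leq w$, and in both cases $y \leq ws$. Since $f(ws)=0$, we have
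\[
g(w)=g(ws)=f(w)/x_{w,s}(w),
\]
and this element belongs to $R^\times \cdot \sfd_{ws}$ by~\eqref{eqn:x} and~\eqref{eqn:dw}. Thus $g$ is a Schubert element for $ws$. The element $f-x_{w,s} \, g$ vanishes at $w$ by the last formula, at $ws$ because $f$ and $x_{w,s}$ do, and at any $y \not\leq ws$ because $f$ and $g$ do.

The final claim follows by induction on length, as $\delta$ is a Schubert element for $e$.
\end{proof}

\section{Endomorphismensatz}
\label{sec:main}

\subsection{Statement}

We can now prove the following results, which are Theorem~9.1 and Corollary~9.2 of~\cite{br}. Recall that $G$ is semisimple of adjoint type and that $\bk$ is any field.

\begin{thm}
\label{thm:main}
The monodromy morphism $\varphi$ induces an algebra isomorphism
\[
\hR \otimes_{(\hR)^W} \hR \simto \End(\hTil_{w_0}).
\]
\end{thm}

\begin{cor}
\label{cor:main}
Let $R^W_+=R^W \cap \fm$. Monodromy for the action of $T$ on $G/B$ induces an algebra isomorphism
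\[
R / R^W_+ R \simto \End(\mathscr{T}_{w_0}).
\]
\end{cor}

\subsection{Proof of the theorem}
\label{ss:proof}

By Corollaries~\ref{cor:support} and~\ref{cor:kernel}, the morphism $\varphi$ and the surjection $A \to \hR \otimes_{(\hR)^W} \hR$ have the same kernel. So we only have to show that $\varphi$ is surjective.

If $f$ is a Schubert element for $w$, then by Corollary~\ref{cor:support} the endomorphism $\varphi(f)$ is a linear combination of the $m_y$ with $y \leq w$. We claim that \emph{its coefficient on $m_w$ is invertible}. This suffices: choosing one Schubert element for each $w \in W$, we obtain a basis of $E$ contained in the image of the $\hR$-linear map $\varphi$.

We prove the claim by descending induction on $\ell(w)$. If $w=w_0$, then $\varphi(f)=f \cdot m_{w_0}$, and by Proposition~\ref{prop:basis}\eqref{it:triangular} the coefficient is $f(w_0) \in R^\times$. Otherwise choose $s \in S$ with $w<ws$, and let $g$ be as in Lemma~\ref{lem:schubert}. We write $x=x_{w,s}$, and compute modulo the $A$-submodule $E_{Z_{w,s}}$. By induction,
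\[
\varphi(g) \equiv u \, m_{ws} + c \, m_w
\]
with $u,c \in \hR$ and $u$ invertible. By Proposition~\ref{prop:basis} and~\eqref{eqn:x} we have $x \cdot m_{ws} \equiv v \, m_w$ with $v$ invertible, and $x \cdot m_w \equiv x(w) m_w$ with $x(w) \in \fm$. Finally $\varphi(f-xg) \equiv 0$ by Corollary~\ref{cor:support}. Hence
\[
\varphi(f) \equiv x \cdot \varphi(g) \equiv \bigl( uv + c \, x(w) \bigr) m_w,
\]
and $uv+c \, x(w)$ is invertible. \qed

\subsection{Proof of the corollary}

The exact sequences~\eqref{eqn:exact} show that $(m_w)_{w \in W}$ is also a basis of $E$ over the second factor of $A$, and their analogues on $Y$ show that $(\pi_\dag(m_w))_{w \in W}$ is a $\bk$-basis of $\End(\sP)$. By~\eqref{eqn:pi-monodromy} and Theorem~\ref{thm:main}, we deduce that
\[
\End(\sP) \cong E/(1 \otimes \fm)E \cong \hR/I,
\]
where $I$ is the ideal generated by $(\hR)^W \cap \fm$, and where the map from $\hR$ is given by monodromy. As $\hR/I$ is finite-dimensional, $I$ contains a power of $\fm$, so $R$ surjects onto $\hR/I$. The kernel $R \cap I$ contains $R_+^W R$. Conversely, if $b \in R \cap I$ then each $\tr(v_i b)$ belongs to $R^W_+$, because $\tr$ is $(\hR)^W$-linear and maps $R$ to $R^W$. By~\eqref{eqn:trace}, it follows that $b \in R_+^W R$. \qed

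\end{document}
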